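\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{change}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\GSpin}{{\rm GSpin}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Dim}{{\rm Dim}\,}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}\medskip}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
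\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large Bessel models for all irreducible representations\\[.5ex] of $\GSp(4,\R)$ and $\GSpin(2n+1,\R)$}

\vspace{4ex}
\begin{minipage}{80ex}
\small{\sc Abstract.} We determine the split and non-split Bessel models of every irreducible admissible representation of $\GSp(4,\R)$, of $\SSp(4,\R)$, and of the split groups $\GSpin(2n+1,\R)$. Neither the representation nor the character of the torus is assumed unitary, and the $L$-packet is arbitrary. The criterion compares the order of the pole of the adjoint $L$-factor at $s=1$ with that of a twisted $L$-factor at $s=1/2$. For non-generic representations we also obtain the whole Bessel module.
\end{minipage}
\end{center}

\section{Introduction}
Bessel models take the place of Whittaker models in much of the theory of Siegel modular forms of degree $2$. Over a $p$-adic field, Roberts and Schmidt \cite{RS} have listed the Bessel models of all non-supercuspidal representations of $\GSp(4)$. Over $\R$, Pitale and Schmidt \cite{PS} treated the lowest weight representations $\cE(l,l')$ with $l\geq l'>0$.

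In this paper we settle the existence question for all irreducible admissible representations of $\GSp(4,\R)$. Our proof uses the isomorphism $\GSp(4)\cong\GSpin(5)$, and it works for the split group $\GSpin(2n+1,\R)$ of any rank $n\geq2$. In every rank, a Bessel model is attached to a character $\Lambda$ of a torus $T\cong\C^\times$ (the non-split case) or $T\cong\R^\times\times\R^\times$ (the split case).

To describe the answer, let $\pi$ correspond to the Langlands parameter $\phi$ and the character $\eta$ of its component group, and let $\Lambda$ extend the central character of $\pi$. Let $c$ be the order of the pole of $L(s,\phi,{\rm Ad})$ at $s=1$. In the non-split case, let $\kappa$ be the order of the pole of $L(s,\phi^\vee\otimes\Ind\,\Lambda)$ at $s=1/2$. Then a model exists if and only if
$$
 \eta\text{ is the Gross--Prasad character}\qquad\text{and}\qquad c=\kappa
$$
(Theorem \ref{nonsplitthm}). In the split case, write $\Lambda=(\rho,\rho^*)$, and let $a$ and $b$ be the orders of the poles of $L(s,\phi^\vee\otimes\rho)$ and $L(s,\phi^\vee\otimes\rho^*)$ at $s=1/2$. A generic $\pi$ has all split models. A non-generic $\pi$ has a model if and only if
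$$
 \eta=1,\qquad a,b\geq1\qquad\text{and}\qquad c=a+b-1,
$$
and its Bessel module is the multiplicity free direct sum of these characters $\Lambda$ (Theorem \ref{splitthm}). All four integers can be read off from $\phi$ by counting summands. In Sect.\ \ref{appsec} we tabulate the result for $\GSp(4,\R)$ at regular integral infinitesimal character, and we deduce the classification for $\SSp(4,\R)$. We also find that the criterion stated in \cite{PS} has to be corrected for $\cE(l,1)$, $l\geq3$.

Uniqueness of the models is known, by Jiang, Sun and Zhu \cite{JSZ} for orthogonal groups and by Yan \cite{Ya} for $\GSpin$. Existence for the discrete series of $\GSp(4,\R)$ is treated by Prasad and Takloo-Bighash \cite{PT}, and Bessel functions for other families of representations are studied in \cite{Mi} and \cite{Mo}. The case $c=0$ is that of generic $L$-packets. There our criterion is the one conjectured by Gross and Prasad \cite{GP}, and proved for real special orthogonal groups by Luo and Chen \cite{Lu,CL,Ch}. Gan, Gross and Prasad \cite{GGP} have made conjectures for parameters of Arthur type, in which a similar quotient of $L$-functions appears; see \cite{CCW} for recent $p$-adic results. Our results impose no condition on $\phi$. They are limited to the split real group, and we do not give formulas for the Bessel functions.

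Section \ref{prelimsec} fixes notation and recalls the geometric description of composition series due to Adams, Barbasch and Vogan \cite{ABV}. In Sect.\ \ref{modulesec} we show that the Bessel module is an exact functor and compute it for degenerate principal series. This part adapts the method of Casselman, Hecht and Mili\v ci\'c \cite{CHM}; for induced representations in the non-split case compare \cite{Wa} and \cite{GW}. We then assemble the unknown multiplicities into a perverse sheaf on the space of parameters, and prove that a few of its stalks determine it. That a period should correspond to such a sheaf is in the spirit of \cite{BZSV}. In Sects.\ \ref{nonsplitsec} and \ref{splitsec} we identify the sheaf. It comes from a family of quadrics in the non-split case, and from a family of projective spaces in the split case.

\section{Definitions and preliminaries}\label{prelimsec}
\subsection{Groups and representations}
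Let $G_n$ be the group of real points of the split group $\GSpin(2n+1)$. Thus $G_0=\R^\times$, $G_1=\GL(2,\R)$ and $G_2=\GSp(4,\R)$. Fix $n\geq2$ and put $G=G_n$, with center $Z\cong\R^\times$. The standard Levi subgroups are the groups $\GL(n_1,\R)\times\dots\times\GL(n_r,\R)\times G_k$. The smallest is the torus $A=(\R^\times)^n\times Z$ of the Borel subgroup $B$. The roots are $\pm e_i\pm e_j$ and $\pm e_i$, and $e_i^*:\R^\times\to A$ is the inclusion of the $i$-th factor.

Representations are Casselman--Wallach representations, and $\times$, $\rtimes$ denote normalized parabolic induction. The Gelfand--Kirillov dimension of an irreducible $\pi$ satisfies $\Dim\pi\leq n^2$, with equality exactly if $\pi$ is generic. Every principal series representation has exactly one generic constituent; see \cite{Ko} and \cite{V1}.

Let $\mu,\mu'$ be characters of $\R^\times$ with $(\mu/\mu')(t)=t^k\sgn(t)$ for an integer $k\geq1$. Then $\mu\times\mu'$ has a discrete series subrepresentation $D$ with $k$-dimensional quotient $F$, and in $\mu'\times\mu$ their roles are reversed. All other principal series of $\GL(2,\R)$ are irreducible. The matrices ${\rm diag}(t,1)$ act on $F$ by the characters in
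\begin{equation}\label{wteq}
 \wt(F)=\{\mu(t)|t|^{-1/2}t^{-j}:\;0\leq j<k\}.
\end{equation}
By a \emph{degenerate principal series} of $G$ we mean a representation induced from characters and one such $F$ on a Levi subgroup of semisimple rank one. We call it \emph{short} if $F$ is placed on the factor $G_1$, and \emph{long} otherwise. It has no generic constituent.

\subsection{Bessel subgroups and Bessel models}
Let $P=MU$ be the standard parabolic subgroup with $M=(\R^\times)^{n-1}\times G_1$. The Lie algebra $\fu$ is generated by the root spaces of $e_i-e_{i+1}$, $i\leq n-2$, and by the space $\mathfrak v$ with roots $e_{n-1}$, $e_{n-1}\pm e_n$. The group $G_1$ acts on $\mathfrak v$ by its adjoint representation. Let $\theta$ be a unitary character of $U$ which is non-trivial on each of the former root groups, and is given on $\mathfrak v$ by pairing with an anisotropic vector. Its stabilizer $T$ in $G_1$ is a maximal torus of $G_1$, and $R=TU$ is the \emph{Bessel subgroup}. Up to conjugation by $M$ there are two cases. In the \emph{non-split} case $T\cong\C^\times$. In the \emph{split} case we take $\theta$ trivial on the root groups of $e_{n-1}\pm e_n$, so that $T=Z\times e_n^*(\R^\times)$.

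The \emph{Bessel module} $\Wh(\pi)$ is the space of continuous functionals $\ell$ on $\pi$ with $\ell\circ\pi(u)=\theta(u)\ell$ for $u\in U$. The torus $T$ acts on it by $\ell\mapsto\ell\circ\pi(t)$. An irreducible $\pi$ has a \emph{$(\Lambda,\theta)$-Bessel model} if $\Wh(\pi)$ contains an eigenvector for the character $\Lambda$ of $T$. By the Casselman--Wallach theorem, this is equivalent to a realization of the Harish-Chandra module by functions of moderate growth, as in \cite{PS}. (That paper uses only the identity component of $T$. A model in its sense exists if and only if one exists for some extension of the character to $T$.)

Throughout, $\omega$ is the central character of the representations considered, and $\Lambda|_Z=\omega$. Twisting $\pi$ and $\Lambda$ by a character of $G$ affects neither the models nor the $L$-factors in the introduction. So we assume $\omega\in\{1,\sgn\}$. We attach a number $h$ to $\Lambda$ as follows.
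\begin{alignat*}{3}
 &\text{Non-split case:}\quad&&\Lambda(z)=(z/|z|)^m,\quad(-1)^m=\omega(-1),\qquad&&h=|m|/2.\\
 &\text{Split case:}&&\rho=\Lambda\circ e_n^*,\quad\rho^*=\omega\rho^{-1},&&\rho(t)=t^h\text{ for }t>0,\quad h\in\C.
\end{alignat*}

\subsection{Langlands parameters}
A parameter is a homomorphism $\phi:W_\R\to\GSp(V)$, $\dim V=2n$, with multiplier $\omega$. Write $W_\R=\C^\times\cup j\C^\times$ and $\phi(z)=z^\lambda\bar z^{\lambda'}$, and put $y=\exp(\pi i\lambda)\phi(j)$. Then $\lambda\in\mathfrak{sp}(V)$, the multiplier of $y$ is $\omega(-1)$, and
\begin{equation}\label{paireq}
 y^2=\exp(2\pi i\lambda),\qquad\lambda'=y\lambda y^{-1},\qquad[\lambda,\lambda']=0.
\end{equation}
Conversely, such a pair $(\lambda,y)$ with $\lambda$ semisimple defines a parameter. The eigenvalues of $\lambda$ are the \emph{exponents}. An irreducible summand of $\phi$ is a character or is two-dimensional; in the second case $y$ interchanges its two $\lambda$-eigenlines. Let $D_x$ be the irreducible representation with exponents $\pm x$, $x\in\frac12\Z_{>0}$. We call it \emph{symplectic} if $\det D_x=\omega$, that is, if $(-1)^{2x+1}=\omega(-1)$.

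The space $V$ is an orthogonal sum of symplectic summands $D_x$ and a part $\phi_1\oplus\omega\phi_1^\vee$ with both terms isotropic. For a symplectic summand, let $s_x$ act by $-1$ on it and by $1$ on its orthogonal complement. The component group $A_\phi$ of the centralizer of $\phi$ is an elementary abelian $2$-group generated by the $s_x$. The class of $s_x$ depends only on $x$, and the only further relation is that the product over all symplectic summands is $1$. The irreducible representations of $G$ and its pure inner forms are the $\pi(\phi,\eta)$, where $\eta$ is a character of $A_\phi$. We use the Whittaker normalization, and write $M(\phi,\eta)$ for the standard module.

For example, let $n=2$ and $\phi=D_x\oplus D_{x'}$ with symplectic summands, $x\geq x'$. Then $A_\phi$ has order $2$, and its non-trivial character corresponds to the holomorphic discrete series or limit of discrete series
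$$
 \cE_{x,x'}:=\cE(x+x'+1,\,x-x'+2).
$$
It is not generic, and it is isomorphic to its twist by $\sgn$. Theorem 3.10 of \cite{PS}, which we use only for $l'\geq2$, says that
\begin{equation}\label{PSeq}
 \cE_{x,x'}\text{ has a non-split $(\Lambda,\theta)$-Bessel model}\quad\Longleftrightarrow\quad h<x'.
\end{equation}

For any semisimple representation $\psi$ of $W_\R$, with associated pair $(\lambda,y)$, we have
\begin{equation}\label{poleeq}
 -{\rm ord}_{s=0}L(s,\psi^\vee)=\dim\Big(\ker(y-1)\cap\bigoplus_{k\in\Z_{\geq0}}\ker(\lambda-k)\Big).
\end{equation}
Indeed, for irreducible $\psi$ both sides are $1$ if $\psi$ is a character $t^k$ with $k\geq0$, or is two-dimensional with both exponents in $\Z_{\geq0}$. Otherwise both are $0$.

\subsection{The space of parameters}\label{spacesec}
We recall some facts from \cite{ABV}, Chapters 1 and 6. Fix a pair $(\lambda,y)$. Let $H$ and $K$ be the centralizers of $y^2$ and $y$ in $\GSp(V)$. Let $\mathfrak n(\lambda)$ be the sum of the eigenspaces of ${\rm ad}\,\lambda$ with positive integral eigenvalue. It is the nilradical of a parabolic subgroup $P(\lambda)$ of $H$, and we put $X=H/P(\lambda)$. Every $H$-conjugate of $\lambda$ satisfying (\ref{paireq}) defines both a parameter and a point of $X$; we denote both by the same letter. In this way the finitely many $K$-orbits on $X$ are identified with equivalence classes of parameters, and $A_\phi$ is the component group of the stabilizer of $\phi$ in $K$.

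The conormal space of the orbit at $\phi$ is
$$
 \mathfrak c_\phi=\{v\in\mathfrak n(\lambda):\;yvy^{-1}=-v\}.
$$
By (\ref{poleeq}), the codimension of the orbit is therefore
$$
 c(\phi):=-{\rm ord}_{s=1}L(s,\phi,{\rm Ad})=\dim\mathfrak c_\phi.
$$
We identify $\mathfrak{sp}(V)$ with ${\rm Sym}^2V$. Conjugation by $y$ then sends a product $vv'$ to $\omega(-1)(yv)(yv')$.

To $\pi=\pi(\phi,\eta)$ corresponds the simple $K$-equivariant perverse sheaf $\IC(\pi)=\IC(\phi,\eta)$ on $X$. For an equivariant complex $\cP$, let $\cP_\phi$ be the sum of the cohomology groups of its stalk at $\phi$. This is a representation of $A_\phi$. We need the following known results.
\begin{enumerate}
\item[(P1)] Let $\phi=\phi_1\oplus\phi_0\oplus\omega\phi_1^\vee$ lie in $X$, where $\phi_0$ is a parameter for $G_k$. Let $\sigma(\phi_1)$ be the standard module of $\GL(n-k,\R)$ with parameter $\phi_1$, and let $M(\phi_0,\eta_0)$ be a standard module of $G_k$. All constituents $\pi$ of $\sigma(\phi_1)\rtimes M(\phi_0,\eta_0)$ have their parameter in $X$. The multiplicity of $\pi$ is the multiplicity of $\eta_0$ in the restriction of $\IC(\pi)_\phi$ to $A_{\phi_0}$.
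\item[(P2)] The representation $\pi$ is generic if and only if $\IC(\pi)$ is constant, that is, $c(\phi)=0$ and $\eta=1$. Let $\mathcal B$ be the flag variety of $H$. For a simple root $\alpha$ of $H$, let $\cG_\alpha$ be the corresponding variety of maximal parabolic subgroups. If $\Dim\pi=n^2-1$, then for some $\alpha=\alpha(\pi)$ the pull-back of $\IC(\pi)$ to $\mathcal B$ is the pull-back of an equivariant complex on $\cG_\alpha$.
\end{enumerate}
In (P1), the induced representation has the same character as the sum of the $M(\phi,\eta)$ with $\eta$ restricting to $\eta_0$. So (P1) is \cite{ABV}, Corollary 1.25, combined with the parity vanishing of \cite{LV}. For (P2), pull-back to $\mathcal B$ corresponds to translation to regular infinitesimal character (\cite{ABV}, Chapters 8 and 16), which preserves $\Dim\pi$. By Vogan duality \cite{V2}, the simple roots along which the sheaf does not descend form the $\tau$-invariant. By \cite{V1}, this set is empty exactly for generic representations, and it has at most $n^2-\Dim\pi$ elements.

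We also use the following consequence of the support conditions defining intersection complexes \cite{BBD}.
\begin{enumerate}
\item[(P3)] Let $\cP$ be a self-dual direct sum of shifts of the sheaves $\IC(\phi,\eta)$. Assume that each $\cP_\phi$ lies in degrees $\leq c(\phi)-\dim X$. Then $\cP$ is perverse, and the multiplicity of $\IC(\phi,\eta)$ in $\cP$ is that of $\eta$ in the part of $\cP_\phi$ of degree $c(\phi)-\dim X$.
\end{enumerate}

\subsubsection*{Small parameters}
We call $\phi$ \emph{small} if it has a decomposition as in (P1) with $\dim\phi_0\leq2$. Then $A_{\phi_0}=1$, and we put $I(\phi)=\sigma(\phi_1)\rtimes M(\phi_0,1)$. This representation is induced from characters and discrete series of $\GL(2,\R)$, and it contains $\pi$ with multiplicity $\dim\IC(\pi)_\phi$.

Suppose that $\phi$ is a sum of characters. Then $y$ lies in a maximal torus $\check A$ of $H$ whose Lie algebra contains $\lambda$. For a root $\gamma$ of $H$, the character $\gamma\circ\phi$ is of the form $t^k\sgn(t)$ with $k\neq0$ if and only if $\gamma(y)=-1$ and $\gamma(\lambda)\neq0$. In this case there is an element $g$ in the $\SL(2)$ of $\gamma$ such that $y$ normalizes $g\check Ag^{-1}$ and acts on it as a reflection. The pair $(g\lambda g^{-1},y)$ defines a small parameter $\phi'\in X$, the \emph{Cayley transform} of $\phi$. Passing from $I(\phi)$ to $I(\phi')$ replaces a factor $\mu\times\mu'$ by $D$. Hence, in the Grothendieck group, the degenerate principal series are exactly the differences $I(\phi)-I(\phi')$.

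\section{Bessel modules}\label{modulesec}
\subsection{Double coset decomposition}
Let $Q$ be a parabolic subgroup of $G$. For $p\in G/Q$, let $Q_p$ and $U_p$ be the stabilizers in $G$ and $U$. If $A$ fixes $p$, choose $\xi\in\R^n$ such that the roots of $Q_p$ are those with $\alpha(\xi)\leq0$.

\begin{lemma}\label{orbitlemma}
The group $R$ has finitely many orbits on $G/Q$. Each orbit $O$ is of one of the following types.
\begin{enumerate}
\item[(a)] $\theta$ is non-trivial on $U_p$ for all $p\in O$.
\item[(b)] $O$ is open, and $U$ acts freely on it. This occurs only if $Q$ is conjugate to $B$ or $P$. There is then one such orbit, and $U\backslash O$ is $T/Z$ or a point, respectively.
\item[(c)] $T$ is split, and $O=Up$ for an $A$-fixed point $p$ with $\xi_1>\dots>\xi_{n-1}>0$. Here $\theta$ is trivial on $U_p$.
\end{enumerate}
\end{lemma}
{\bf Proof:} Each $P$-orbit contains an $A$-fixed point $p$ such that $e_n$ is a root of $Q_p$. The $U$-orbits in it are parametrized by $M/(M\cap Q_p)$, which is a point or $\PP^1(\R)$. If $T$ is non-split, then $T/Z$ acts simply transitively on $\PP^1(\R)$. If $T$ is split, it fixes two points and acts simply transitively on their complement. This proves finiteness.

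If $\fu_p=0$, then $\xi_1>\dots>\xi_{n-1}>|\xi_n|$. So $Q$ is conjugate to $B$ or $P$, the $P$-orbit is open, and the $R$-orbits in it are of type (b) or (c).

Assume $\fu_p\neq0$. The root spaces of $\fu$ with $\alpha(\xi)>0$ span a proper subalgebra, so $\fu_p$ contains one of the generating root spaces. If the root is $e_i-e_{i+1}$ with $i\leq n-2$, then the whole $P$-orbit consists of orbits of type (a). Otherwise $\fu_p$ contains the root space of $e_{n-1}+e_n$, an isotropic line in $\mathfrak v$. Now $\theta$ is trivial on no isotropic line in the non-split case, and only on the two $A$-stable ones in the split case. Hence an orbit not of type (a) is the $U$-orbit of an $A$-fixed point, and $T$ is split. At such a point, the triviality of $\theta$ on the stabilizer is equivalent to the inequalities in (c).\qed

In case (c), let $N=\g/(\mathfrak q_p+\fu)$ be the normal space. Its roots are those outside $\fu$ with $\alpha(\xi)>0$. They are among $\epsilon e_n$ and $\epsilon e_n-e_i$, where $\epsilon=\sgn(\xi_n)$. So $e_n^*(t)$ acts on $N$ by the scalar $t^\epsilon$.

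\subsection{Exactness}
Let $I$ be induced from a finite-dimensional representation $\sigma$ of the Levi quotient of $Q$. It is the space of smooth sections of a vector bundle on $G/Q$. We write $\sigma_p$ for the fiber at $p$, including the half-density factor. The continuous dual $I'$ has a finite filtration by supports, stable under $\g$ and $R$. There is one graded piece $\cD_O$ for each $R$-orbit $O$. It consists of the tempered distributions supported on $O$, on any semi-algebraic open set in which $O$ is closed. In turn, $\cD_O$ has an exhaustive filtration by transversal order. Its $k$-th graded piece is dual to the space of Schwartz sections on $O$ of the bundle with fiber $\sigma_p\otimes S^kN^*$, where $N$ is the normal space. See \cite{CHM} and \cite{CS} for these facts.

For a $\fu$-module $\cD$ put $H^j(\cD)=H^j(\fu,\cD\otimes\theta)$, so that $\Wh(I)=H^0(I')$.

\begin{lemma}\label{cohomlemma}
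We have $H^j(\cD_O)=0$ for all $j>0$. In case (a), also $H^0(\cD_O)=0$. In case (b), $H^0(\cD_O)$ is the dual of the space of Schwartz sections over $U\backslash O$. In case (c), $H^0(\cD_O)$ is a direct sum of finite-dimensional generalized eigenspaces of $T$, and the formal character of $e_n^*(t)$ on it is
\begin{equation}\label{chareq}
 |\det(t\,|\,\fu/\fu_p)|\;{\rm tr}(t\,|\,\sigma_p)\;\det(1-t\,|\,\fu_p)\;\sum_{k\geq0}{\rm tr}(t\,|\,S^kN^*).
\end{equation}
\end{lemma}
{\bf Proof:} Suppose first that $O=Up$. By Shapiro's lemma for Schwartz induction \cite{CS}, the cohomology of the $k$-th graded piece is dual to
\begin{equation}\label{shapiroeq}
 H_j(\fu_p,\sigma_p\otimes S^kN^*\otimes\theta^{-1})\otimes|\det(\fu/\fu_p)|.
\end{equation}
Since $U_p$ acts unipotently on $\sigma_p\otimes S^kN^*$, this vanishes for all $j$ in case (a). If $O$ is a family of $U$-orbits parametrized by $T/Z$, we trivialize the family by the action of $T$, which fixes $\theta$. The Koszul complex of the Schwartz sections becomes the completed tensor product of the complex for one $U$-orbit with a nuclear Fr\'echet space of sections over $T/Z$. This operation is exact. Since cohomology commutes with direct limits, cases (a) and (b) follow.

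In case (c) we use the vanishing theorem of Kostant and Lynch (\cite{Ly}; see also \cite{GG}, Sect.\ 6): \emph{if $\cD$ is a $\g$-module and $\fu$ acts locally nilpotently on $\cD\otimes\theta$, then $H^j(\cD)=0$ for $j>0$.} It applies because $(\fu,\theta)$ is the pair attached to an even nilpotent element, namely a subregular one.

Use exponential coordinates on the open Bruhat cell centered at $p$, and trivialize the bundle there in the usual way. Then $O$ is a linear subspace, the function $up\mapsto\theta(u)$ on $O$ is the exponential of a linear form, and $\g$ acts by differential operators with polynomial coefficients. Let $\cD^{\rm alg}\subset\cD_O$ be spanned by the transversal derivatives of the vector valued measures $\theta^{-1}f\,du$ on $O$, with $f$ polynomial. This is a $\g$-submodule. After the twist by $\theta$, its graded pieces are spaces of polynomial sections of algebraic $U$-homogeneous bundles. So the vanishing theorem applies to $\cD^{\rm alg}$.

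We claim that $\cD^{\rm alg}\subset\cD_O$ induces an isomorphism on cohomology. Pass to graded pieces, filter the bundles by trivial line bundles, and remove $\theta$. This reduces us to the inclusion of polynomials into tempered distributions on $U/U_p$. Choose a chain of connected subgroups from $U_p$ to $U$, each normal of codimension one in the next. By the Hochschild--Serre sequence, the claim then reduces to the fact that $d/dt$ is surjective, with kernel the constants, both on $\C[t]$ and on $\mathcal S'(\R)$.

Thus $H^j(\cD_O)=0$ for $j>0$. Since $e_n^*(t)$ acts on $N$ by $t^\epsilon$, each character occurs in (\ref{shapiroeq}) for only finitely many $k$. Taking Euler characteristics, one character at a time, gives (\ref{chareq}).\qed

\begin{proposition}\label{exactprop}
The functor $\Wh$ is exact. For $I$ as above, $\Wh(I)$ has a $T$-stable filtration with graded pieces $H^0(\cD_O)$.
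\end{proposition}
{\bf Proof:} Lemma \ref{cohomlemma} gives the filtration, and shows that $H^j(I')=0$ for $j>0$. We prove $H^j(\pi')=0$ for all $\pi$ and all $j>0$ by descending induction on $j$. We may assume $\pi$ irreducible. Embed it in a principal series $I$, with quotient $\pi_1$. By the Hahn--Banach theorem the dual sequence is exact, and so is $H^j(I')\to H^j(\pi')\to H^{j+1}(\pi_1')$. Both outer terms vanish.\qed

\subsection{Degenerate principal series}
\begin{lemma}\label{deglemma}
Let $J$ be induced from a finite-dimensional representation of a Levi subgroup.
\begin{enumerate}
\item[i)] If the Levi subgroup has semisimple rank at least $2$, then $\Wh(J)=0$.
\item[ii)] If $J$ is a short degenerate principal series, then $\Wh(J)$ and $F$ have the same composition factors as $T$-modules.
\item[iii)] If $J$ is a long degenerate principal series, then $\Wh(J)=0$ in the non-split case. In the split case, its composition factors under $e_n^*(\R^\times)$ are the $\chi$ and the $\omega\chi^{-1}$ for $\chi\in\wt(F)$.
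\end{enumerate}
\end{lemma}
{\bf Proof:} i) If $\xi_1>\dots>\xi_{n-1}>0$, then at most one positive root vanishes on $\xi$. So all orbits are of type (a).

ii) Only the open orbit contributes. It is a free $U$-orbit, and the modulus character of $P$ is trivial on $G_1$.

iii) There is no orbit of type (b), which settles the non-split case. By exactness we may replace $J$ by a representation with the same constituents. So assume that the Levi subgroup has the root $e_{n-1}-e_n$. There are then two orbits of type (c), with $\xi_n=\pm\xi_{n-1}$. For the sign $+$, the spaces $\fu_p$ and $N$ are the root spaces of $e_{n-1}-e_n$ and $e_n$. Thus $e_n^*(t)$ acts by $t^{-1}$ on both $\fu_p$ and $N^*$, and the last two factors of (\ref{chareq}) cancel. The first factor is $|t|$, and the half-density factor in $\sigma_p$ is $|t|^{-1}$. What remains is $\wt(F)$. The other point is obtained by the reflection in $e_n$, which turns $\chi$ into $\omega\chi^{-1}$.\qed

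\begin{lemma}\label{nongenlemma}
Every non-generic irreducible $\pi$ is a constituent of a degenerate principal series. In particular, $\Wh(\pi)$ is finite-dimensional. If it is not zero, then $\Dim\pi=n^2-1$.
\end{lemma}
{\bf Proof:} Suppose that $\pi$ occurs in no degenerate principal series, and embed it in $\Ind_B^G(\chi)$. Let $\alpha$ be a simple root with ${\rm Re}\langle d\chi,\alpha^\vee\rangle<0$. By the theory for $\GL(2,\R)$ there is a map $\Ind_B^G(\chi)\to\Ind_B^G(s_\alpha\chi)$ whose kernel is zero or a degenerate principal series. It is injective on $\pi$. After finitely many such steps, ${\rm Re}\,d\chi$ is dominant. Evaluation at $1$ then generates in $\pi'$ a non-zero quotient of an antidominant Verma module. That Verma module is irreducible, and its annihilator is a minimal primitive ideal. Hence $\Dim\pi=n^2$ and $\pi$ is generic.

If $\Wh(\pi)\neq0$, then by Matumoto's theorem \cite{Ma} the associated variety of the annihilator of $\pi$ contains the nilpotent orbit attached to $\theta$. This orbit has dimension $2(n^2-1)$.\qed

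\subsection{A comparison principle}\label{compsec}
Fix $\Lambda$. For irreducible $\pi$, let $\nu(\pi)$ be the dimension of the generalized $\Lambda$-eigenspace in $\Wh(\pi)$, with one exception: \emph{if $T$ is split and $\pi$ is generic, we put $\nu(\pi)=0$.} Extend $\nu$ additively to the Grothendieck group.

In the non-split case $T/Z$ is compact. So, by Proposition \ref{exactprop}, $\nu$ is the dimension of the $\Lambda$-eigenspace for reducible representations as well. By Lemmas \ref{orbitlemma} and \ref{cohomlemma},
\begin{equation}\label{psoneeq}
 \nu(I)=1\quad\text{for every principal series $I$, if $T$ is non-split.}
\end{equation}
In both cases $\nu$ is finite and non-negative, and its values on the representations in Lemma \ref{deglemma} are given by that lemma.

Fix a space $X$ as in Sect.\ \ref{spacesec}, and put
$$
 \cF=\bigoplus_\pi\IC(\pi)^{\oplus\nu(\pi)},
$$
where $\pi$ runs through the irreducible representations of $G$ with parameter in $X$. Let $\phi$ be small. In $I(\phi)$, write each discrete series factor as $\mu\times\mu'-F$ and expand. By Lemma \ref{deglemma} i), terms with two or more factors $F$ do not contribute to $\nu$. Hence
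\begin{equation}\label{expandeq}
 \dim\cF_\phi=\nu(I(\phi))=\nu(I(\phi^0))-\sum_i\nu(J_i).
\end{equation}
Here $\phi^0\in X$ is a sum of characters, and there is one degenerate principal series $J_i$ for each discrete series factor.

Let $V_h\subset V$ be the eigenspace of $y^2$ with eigenvalue $e^{2\pi i(h+1/2)}$. To $\phi\in X$ we attach the subspace
$$
 W=\bigoplus_{k\in\Z_{\geq0}}\ker(\lambda-h-\tfrac12-k)\subset V_h.
$$
It is stable under $P(\lambda)$, so we get an $H$-equivariant map from $X$ onto a variety $\cG$ of subspaces. The group $H$ acts on $V_h$ through a general linear or a symplectic similitude group, and in the second case $W$ is isotropic or coisotropic. Thus $\cG$ is either a point or $\cG_\beta$ for one simple root $\beta$. We say that a symplectic summand $D_x$ is \emph{cut} if $\dim(W\cap D_x)=1$.

\begin{proposition}\label{compprop}
Let $\cP$ be an integral linear combination of simple equivariant perverse sheaves on $X$ which are pulled back from $\cG$. Assume the following.
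\begin{enumerate}
\item[i)] $\dim\cP_\phi=\nu(I(\phi))$ for all small $\phi\in X$.
\item[ii)] Let $\phi=\phi_1\oplus\phi_0\oplus\omega\phi_1^\vee$ lie in $X$, where $\phi_0=D_x\oplus D_{x'}$ and both summands are symplectic and cut. Then the non-trivial character of $A_{\phi_0}$ has multiplicity $\nu(\sigma(\phi_1)\rtimes\cE_{x,x'})$ in $\cP_\phi$.
\end{enumerate}
Then $\cF=\cP$. In other words, $\nu(\pi)$ is the coefficient of $\IC(\pi)$ in $\cP$.
\end{proposition}
{\bf Proof:} \emph{Step 1: $\cF$ is pulled back from $\cG$.} Regard $f=\dim\cF_\phi$ as a function on $\mathcal B$. By Lemma \ref{nongenlemma} and (P2),
$$
 f={\rm const}+\sum_\alpha f_\alpha,\qquad f_\alpha=\sum_{\alpha(\pi)=\alpha}\nu(\pi)\dim\IC(\pi)_\phi,
$$
where $\pi$ is non-generic with $\nu(\pi)>0$, and $f_\alpha$ factors through $\cG_\alpha$. Let $\alpha\neq\beta$; if $\cG$ is a point, $\alpha$ is arbitrary. Suppose that some $\pi$ contributes to $f_\alpha$. By Lemma \ref{nongenlemma} it occurs in a degenerate principal series $I(\phi)-I(\phi')$. All multiplicities in this difference are non-negative, so $f_\alpha(\phi)>f_\alpha(\phi')$.

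Let $\check A$, $\gamma$ and $g$ define this Cayley transform. A Borel subgroup of $H$ containing $\check A$ or $g\check Ag^{-1}$ lies over a small parameter, because $y$ acts on these tori trivially or by one reflection. Call two Borel subgroups \emph{adjacent} if they have the same image in all $\cG_{\alpha'}$ but one. Borel subgroups containing a given torus can be joined by a chain of adjacent ones containing that torus. Moreover, if $\gamma$ is simple for $\check B\supset\check A$, then $\check B$ and $g\check Bg^{-1}$ are adjacent. So a Borel subgroup over $\phi$ can be joined to one over $\phi'$ by a chain lying entirely over small parameters.

Consider one step of the chain. If it does not move the point in $\cG_\alpha$, it does not change $f_\alpha$. If it does, then it changes neither $W$ nor any $f_{\alpha'}$ with $\alpha'\neq\alpha$. By i) it does not change $f$, and so again it does not change $f_\alpha$. Hence $f_\alpha(\phi)=f_\alpha(\phi')$, a contradiction. Since pull-back of perverse sheaves along $\mathcal B\to X$ is fully faithful, Step 1 is proved.

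\emph{Step 2: the stalks agree.} Let $W\in\cG$, with stabilizer $K_W$ and component group $A_W$. By Step 1, both $\cF$ and $\cP$ give virtual representations of $A_W$. Choose $\phi$ in the open $K_W$-orbit of the fiber over $W$. This orbit is connected, so $A_\phi\to A_W$ is onto. Decompose $V$ into symplectic summands and a part $\phi_1\oplus\omega\phi_1^\vee$. We describe two ways to change $\lambda$ while keeping $y$ and $W$.

Let $D_x$ be a symplectic summand which is not cut. Then $K\cap\SSp(D_x)$ is a one-dimensional torus which contains $s_x$ and stabilizes $W$. So $s_x=1$ in $A_W$. Conjugating $\lambda$ by $\SSp(D_x)$, we can make it commute with $y$ on $D_x$. This turns $D_x$ into a sum of two characters.

Let $D_x$ and $D_{x'}$ be two cut summands, and let $W'$ be the intersection of $W$ with their sum. This sum is $W'\oplus yW'$, and the form $\langle v,yv'\rangle$ is symmetric and non-degenerate on $W'$. The connected group $\SO(W')$ acts on $W'\oplus yW'$ as a subgroup of $K_W$, and it contains $s_xs_{x'}$. So $s_x=s_{x'}$ in $A_W$. Let $\ell_1,\ell_2$ be the isotropic lines of $W'$. Redefine $\lambda$ to have the eigenvalues $x,x',-x',-x$ on $\ell_1,\ell_2,y\ell_1,y\ell_2$. This turns $D_x\oplus D_{x'}$ into a sum of two isotropic subrepresentations.

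If there are $k$ cut summands, it follows that $A_W$ is generated by their common class $s$, and that $s^2=s^k=1$. The two operations produce a small parameter over $W$. By i), our two virtual representations have the same dimension. If $A_W\neq1$, then $k$ is even and positive. The operations then also produce a parameter over $W$ as in ii), with $A_{\phi_0}\cong A_W$. By ii) and (P1), the non-trivial character has the same multiplicity in both.

Thus $\cF_\phi=\cP_\phi$ as virtual representations of $A_\phi$ for all $\phi\in X$. The stalk of $\IC(\phi,\eta)$ is $\eta$ at $\phi$ and zero outside the closure of the orbit. By triangularity, $\cF=\cP$.\qed

\section{Non-split Bessel models}\label{nonsplitsec}
In this section $T\cong\C^\times$. We put
$$
 \kappa(\phi)=-{\rm ord}_{s=1/2}L(s,\phi^\vee\otimes\Ind_{\C^\times}^{W_\R}\Lambda).
$$
A summand $D_x$ is symplectic exactly if $x\in h+\frac12+\Z$, and is then cut exactly if $x>h$. If the number of cut summands is even, we define a character $\eta_\Lambda$ of $A_\phi$ by
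\begin{equation}\label{etaeq}
 \eta_\Lambda(s_x)=-1\quad\text{for }x>h,\qquad\eta_\Lambda(s_x)=1\quad\text{for }x<h.
\end{equation}
Equivalently, $\eta_\Lambda(s_x)=-\omega(-1)\varepsilon(\frac12,D_x\otimes\Ind\,\Lambda)$. This is the Gross--Prasad character.

\subsection{A family of quadrics}
On $V_h$ we have $y^2=-\omega(-1)$. Hence $q(v,v')=\langle v,yv'\rangle$ is a non-degenerate symmetric form on $V_h$, which $K$ preserves up to scalars.

\begin{lemma}\label{kappalemma}
The radical of $q|_W$ has dimension $\kappa(\phi)$, and $\kappa(\phi)\leq c(\phi)$. The rank of $q|_W$ is congruent modulo $2$ to the number of cut summands.
\end{lemma}
{\bf Proof:} The symplectic complement $W^\perp$ of $W$ in $V_h$ is the sum of the $\lambda$-eigenspaces with exponent in $-h+\frac12+\Z_{\geq0}$. The radical is $W\cap yW^\perp$. It is spanned by the joint eigenvectors of $(\lambda,\lambda')$ whose eigenvalues $(z,z')$ satisfy $z-h-\frac12\in\Z_{\geq0}$ and $z'+h-\frac12\in\Z_{\geq0}$. These are the eigenvalues whose factor $\Gamma_\C(s+\max(h-z,-h-z'))$ in the $L$-function has a pole at $1/2$.

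For $v$ in the radical, the product $v\cdot yv\in{\rm Sym}^2V$ lies in $\mathfrak n(\lambda)$, and conjugation by $y$ changes its sign. We obtain a homogeneous quadratic map from the radical to $\mathfrak c_\phi$ which vanishes only at $0$. Such a map is finite, so $\kappa\leq c$.

Finally, a symplectic summand contributes $1$ to the rank if it is cut, and $0$ otherwise. The part of $W$ in $\phi_1\oplus\omega\phi_1^\vee$ is a direct sum of two $q$-isotropic spaces, so its rank is even.\qed

\begin{lemma}\label{quadriclemma}
There is a semisimple equivariant perverse sheaf $\cP$ on $X$, pulled back from $\cG$, such that $\cP_\phi=\eta_\Lambda$ if the number of cut summands is even, and $\cP_\phi=0$ otherwise. It is the multiplicity free sum of the $\IC(\phi,\eta_\Lambda)$ for which this number is even and $c(\phi)=\kappa(\phi)$.
\end{lemma}
{\bf Proof:} Let $w=\dim W$. If $w=0$, take the constant sheaf. Otherwise, let
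$$
 Y=\{(W,[v]):\;W\in\cG,\;0\neq v\in W,\;q(v,v)=0\}.
$$
The variety of all pairs $(W,[v])$ with $v\in W$ is smooth, and maps equivariantly to the homogeneous space $\PP(V_h)$ of $H$. This map is therefore smooth. Being the preimage of a smooth quadric, $Y$ is smooth of dimension $\dim\cG+w-2$. By the decomposition theorem \cite{BBD}, the direct image of $\C_Y[\dim Y]$ on $\cG$ is a self-dual sum of shifted simple perverse sheaves. The powers of the hyperplane class on the general fiber give $w-1$ constant summands, whose sum is self-dual. Remove them, pull the rest back to $X$, and shift by the relative dimension. This defines a self-dual complex $\cP$.

Consider a quadric of rank $r$ in $\PP^{w-1}$, allowing $r=0$. If $r$ is odd, it has the cohomology of $\PP^{w-2}$. If $r$ is even, there is one more class, of degree $2w-r-2$. For $r>0$ it comes from the difference of the two families of maximal linear subspaces, so an orthogonal reflection acts on it by $-1$. Now $s_x$ acts on $W$ as a reflection if $x>h$, and trivially if $x<h$. By Lemma \ref{kappalemma}, the stalks of $\cP$ are as stated. Since $r=w-\kappa$, they lie in degree
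$$
 (2w-r-2)-(\dim X+w-2)=\kappa(\phi)-\dim X\leq c(\phi)-\dim X.
$$
The remaining assertions follow from (P3).\qed

\subsection{Existence of non-split Bessel models}
\begin{lemma}\label{heredlemma}
Let $\sigma$ be a standard module of $\GL(n-2,\R)$, and let $x\geq x'>h$. Then $\nu(\sigma\rtimes\cE_{x,x'})=1$.
\end{lemma}
{\bf Proof:} Let $I_0$ be a principal series of $G_2$ having $\cE_{x,x'}$ as a constituent. Long degenerate principal series have zero Bessel module, so we may replace $\sigma$ by a principal series $\chi$. By (\ref{PSeq}) and (\ref{psoneeq}), $\cE_{x,x'}$ occurs once in $I_0$, and every other constituent $\pi_1$ has $\nu(\pi_1)=0$. Since $\nu(\chi\rtimes I_0)=1$, it suffices to show that $\nu(\chi\rtimes\pi_1)=0$.

Write $U=U_0\ltimes U'$, where $U_0=U\cap G_2$ and $U'$ is the unipotent radical of the standard parabolic subgroup with Levi factor $(\R^\times)^{n-2}\times G_2$. We may induce from the opposite parabolic subgroup. Let $\ell$ be a $\Lambda$-eigenvector in $\Wh(\chi\rtimes\pi_1)$. On the sections $f\in C_c^\infty(U',\pi_1)$ supported in the open cell, it has the form
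$$
 \ell(f)=\ell_0\Big(\int_{U'}\theta(u)^{-1}f(u)\,du\Big)
$$
with $\ell_0\in\pi_1'$. The group $TU_0$ preserves $\theta|_{U'}$ and the Haar measure of $U'$. So $\ell_0$ is a $(\Lambda,\theta)$-Bessel functional for $G_2$, and hence zero. Now write $\pi_1$ as a quotient of a principal series. Then $\ell$ becomes an element of the Bessel module of a principal series of $G$, and it vanishes on the open $R$-orbit. All other orbits are of type (a), so $\ell=0$.\qed

\subsubsection*{The main result}
\begin{theorem}\label{nonsplitthm}
Let $\pi=\pi(\phi,\eta)$ be any irreducible representation of the split group $\GSpin(2n+1,\R)$, $n\geq2$. Let $\Lambda$ be a character of $T\cong\C^\times$ extending its central character. Then $\pi$ has a $(\Lambda,\theta)$-Bessel model if and only if $c(\phi)=\kappa(\phi)$ and $\eta$ takes the values (\ref{etaeq}) on all the $s_x$. The model is unique.
\end{theorem}
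{\bf Proof:} We apply Proposition \ref{compprop} to the sheaf of Lemma \ref{quadriclemma}. Hypothesis ii) is Lemma \ref{heredlemma}. For i), let $\phi=\phi_1\oplus\phi_0\oplus\omega\phi_1^\vee$ be small. The first term on the right of (\ref{expandeq}) is $1$, and the long $J_i$ contribute nothing. A short $J_i$ occurs only if $\phi_0=D_x$. In that case $\dim F=2x$, and $F$ contains $\Lambda$ once if $h<x$ and not at all if $h>x$. So $\nu(I(\phi))=0$ if $\phi_0$ is a cut summand, and $\nu(I(\phi))=1$ otherwise. The cut summands outside $\phi_0$ come in pairs, so this equals $\dim\cP_\phi$.\qed

\section{Split Bessel models}\label{splitsec}
In this section $T$ is split. We put
$$
 a(\phi)=-{\rm ord}_{s=1/2}L(s,\phi^\vee\otimes\rho),\qquad b(\phi)=-{\rm ord}_{s=1/2}L(s,\phi^\vee\otimes\rho^*).
$$

\subsection{A family of projective spaces}
Let $E\subset V_h$ be the eigenspace of $y$ with eigenvalue $\rho(-1)e^{\pi i(h+1/2)}$. Let $W^*,E^*\subset V_{-h}$ be defined like $W,E$, with $\rho^*$ in place of $\rho$. The symplectic form puts $V_h$ and $V_{-h}$ in duality. A comparison of eigenvalues shows that $W^*$ and $E^*$ are the annihilators of $W$ and $E$. By (\ref{poleeq}),
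\begin{equation}\label{abeq}
 a=\dim(W\cap E),\qquad b=\dim(W^*\cap E^*)=\dim V_h/(W+E).
\end{equation}
In particular, $a-b=\dim W+\dim E-\dim V_h$ is constant on $X$.

\begin{lemma}\label{projlemma}
There is a semisimple equivariant perverse sheaf $\cP$ on $X$, pulled back from $\cG$, such that $\cP_\phi$ is the trivial representation of dimension $\min(a(\phi),b(\phi))$. It is the multiplicity free sum of the $\IC(\phi,1)$ with $a,b\geq1$ and $c=a+b-1$.
\end{lemma}
{\bf Proof:} For $v\in W\cap E$ and $v^*\in W^*\cap E^*$, the product $vv^*$ lies in $\mathfrak c_\phi$. A non-zero product determines its factors up to order and scalars. Hence $c\geq a+b-1$ whenever $a,b\geq1$.

Interchanging $(W,E)$ and $(W^*,E^*)$ if necessary, assume $a\leq b$. Let
$$
 Y=\{(W,[v]):\;W\in\cG,\;0\neq v\in W\cap E\}.
$$
This is the preimage of $\PP(E)$ under the smooth map used in Lemma \ref{quadriclemma}. So it is empty, or smooth of dimension $\dim\cG+a-b-1$. Let $\cP$ be the direct image of $\C_Y[\dim Y]$, pulled back to $X$ and shifted by the relative dimension. Its stalk is the cohomology of $\PP^{a-1}$, on which $A_\phi$ acts trivially. If $a\geq1$, the top degree is
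$$
 2(a-1)-(\dim X+a-b-1)=a+b-1-\dim X\leq c-\dim X.
$$
Now apply the decomposition theorem and (P3).\qed

\subsection{Existence of split Bessel models}
\begin{lemma}\label{smalllemma}
The difference $\nu(I(\phi))-a(\phi)$ is the same for all small $\phi\in X$.
\end{lemma}
{\bf Proof:} The integer $a$ is additive in the summands of $\phi$. By (\ref{wteq}) and (\ref{poleeq}), replacing $\mu\oplus\mu'$ by the parameter of $D$ lowers it by $1$ if $\rho\in\wt(F)$, and does not change it otherwise. In the long case the dual pair of characters is replaced as well, and this lowers $a$ by $1$ if $\rho^*\in\wt(F)$. With the notation of (\ref{expandeq}), Lemma \ref{deglemma} therefore gives $a(\phi^0)-a(\phi)=\sum\nu(J_i)$. So the difference in question is the same for $\phi$ and $\phi^0$. In particular, Cayley transforms preserve it.

It remains to compare sums of characters. After conjugating by $K$, we may assume that their elements $\lambda$ lie in the Lie algebra of one torus $\check A\ni y$. They are then conjugate under the Weyl group of $H$. Consider a reflection $s_\gamma$. If $\gamma(y)=1$ or $\gamma(\lambda)=0$, then $\lambda$ and $s_\gamma\lambda$ define equivalent parameters. Otherwise these parameters have the same Cayley transform.\qed

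\begin{lemma}\label{holsplitlemma}
For every standard module $\sigma$ of $\GL(n-2,\R)$ and all $x\geq x'$, we have $\nu(\sigma\rtimes\cE_{x,x'})=0$.
\end{lemma}
{\bf Proof:} By Lemma \ref{nongenlemma}, $\cE_{x,x'}$ occurs in a degenerate principal series of $G_2$. This series is short, since $\cE_{x,x'}$ has some non-split model by (\ref{PSeq}). Let $F$ be its finite-dimensional factor. As $\cE_{x,x'}$ is invariant under twisting by $\sgn$, it also occurs in a short series with factor $F\otimes\sgn(\det)$. Hence every constituent of $\sigma\rtimes\cE_{x,x'}$ occurs in two short degenerate principal series of $G$, with these two factors. The sets $\wt(F)$ and $\sgn\cdot\wt(F)$ are disjoint. The assertion follows from Lemma \ref{deglemma} ii).\qed

\subsubsection*{The main result}
\begin{theorem}\label{splitthm}
Let $\pi=\pi(\phi,\eta)$ be any irreducible representation of the split group $\GSpin(2n+1,\R)$, $n\geq2$. Let $\Lambda$ be a character of the split torus $T$ extending its central character.
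\begin{enumerate}
\item[i)] If $\pi$ is generic, then it has a $(\Lambda,\theta)$-Bessel model.
\item[ii)] If $\pi$ is not generic, then it has a $(\Lambda,\theta)$-Bessel model if and only if
$$
 \eta=1,\qquad a(\phi)\geq1,\qquad b(\phi)\geq1,\qquad c(\phi)=a(\phi)+b(\phi)-1.
$$
There are finitely many such $\Lambda$, and $\Wh(\pi)$ is their direct sum, each occurring once.
\end{enumerate}
\end{theorem}
{\bf Proof:} ii) Add to the sheaf of Lemma \ref{projlemma} a suitable integral multiple of the constant sheaf. By Lemma \ref{smalllemma}, and since $a-b$ is constant, we can arrange that hypothesis i) of Proposition \ref{compprop} holds. Hypothesis ii) is Lemma \ref{holsplitlemma}. So for non-generic $\pi$, the generalized $\Lambda$-eigenspace of the finite-dimensional space $\Wh(\pi)$ has dimension $1$ under the stated conditions, and is zero otherwise.

i) For a $T$-module, consider the subspace on which $e_n^*(-1)$ acts by $\rho(-1)$. On it, let $\Delta$ be the infinitesimal generator of $e_n^*(\R_{>0})$ minus $h$. We must show that $\Delta$ has a non-zero kernel on $\Wh(\pi)$. Let $I$ be a principal series containing $\pi$, and use the filtration of Proposition \ref{exactprop}. An orbit of type (c) contributes a direct sum of finite-dimensional generalized eigenspaces, on which $\Delta$ has index $0$. The orbit of type (b) contributes the tempered distributions on $\R_{>0}$. There $\Delta$ is surjective with one-dimensional kernel, as one sees by Mellin transform. So $\Delta$ has index $1$ on $\Wh(I)$. The constituents of $I$ other than $\pi$ are not generic, and their Bessel modules are finite-dimensional. Hence $\Delta$ has index $1$ on $\Wh(\pi)$.\qed

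\noindent{\bf Remark:} The model in i) is unique by \cite{Ya}. In all other cases uniqueness has come out of the proofs.

\section{An application to $\GSp(4,\R)$ and $\SSp(4,\R)$}\label{appsec}
Now let $n=2$. Then $P$ is the Siegel parabolic subgroup, and $\theta$ is given by a symmetric matrix $S$, as in \cite{PS}. The non-split case is that of definite $S$.

\subsection{Regular integral infinitesimal character}
We spell out the two theorems when the exponents are $x>x'>-x'>-x$, with integral differences. Record a parameter by a word of length four, with one place for each exponent. A character $|\cdot|^z\sgn^e$ is recorded by the sign $(-1)^{z-x+e}$, and a two-dimensional summand by a repeated digit.

A non-generic representation can have a split model only if $h+\frac12\in x+\Z$. In that case, let $\delta$ be the sign recording $\rho|\cdot|^{1/2}$. By (\ref{abeq}), $a$ counts the summands with all exponents $>h$ which are two-dimensional or have sign $\delta$. Likewise, $b$ counts those with all exponents $<h$ which are two-dimensional or have sign $-\delta$. The integer $\kappa$ is given by Lemma \ref{kappalemma}, and $c$ by (\ref{poleeq}). The result is the following table. Each row containing signs stands also for the row in which all signs, including $\delta$, are reversed.
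$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|l}
 \omega&\text{parameter}&c&\text{non-split models}&\text{split models}\\\hline
 \sgn^{2x+1}&1221,\ \eta=1&0&h>x&\text{all}\\
 &1221,\ \eta\neq1&0&h<x'&\text{none}\\
 &1212&1&x'<h<x&\text{none}\\
 &1122&2&h<x'&\text{none}\\
 &1{+}{-}1&1&\text{none}&|h|<x',\ \delta=+\\
 &{+}11{-}&2&\text{none}&x'<|h|<x,\ \delta=+\\
 &{+}{+}{-}{-}&3&\text{none}&|h|<x',\ \delta=+\\
 &{+}{-}{+}{-}&3&\text{none}&\text{none}\\\hline
 \sgn^{2x}&1212&0&\text{all}&\text{all}\\
 &{+}{+}{+}{+}&0&\text{all}&\text{all}\\
 &1122&1&\text{none}&|h|<x',\ \delta=\pm\\
 &{+}{-}{-}{+}&2&\text{none}&x'<|h|<x,\ \delta=\sgn(h)
\end{array}
$$
The first two rows are the generic and the holomorphic discrete series, and ${+}{-}{+}{-}$ is finite-dimensional.

\medskip
\noindent{\bf Remark:} For $l\geq3$, the representation $\cE(l,1)$ belongs to the third row, with $x=l/2$ and $x'=l/2-1$; see \cite{Sch} for its parameter. So it has a non-split model exactly for $|m|=l-1$. Theorem 3.10 of \cite{PS}, in the version cited, allows all $|m|\leq l-1$ of the right parity. The discrepancy arises because the parabolic Verma module of lowest weight $(l,1)$ has a submodule of lowest weight $(l,3)$; see \cite{PSS}. For $|m|\leq l-3$, the Bessel function constructed in \cite{PS} generates a reducible module.

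\subsection{Bessel models for $\SSp(4,\R)$}
For $\SSp(4,\R)$ the torus is $T^1=T\cap\SSp(4,\R)$, and positive and negative definite $S$ have to be distinguished. For $k\geq1$, let $\mathsf D_k^+$ and $\mathsf D_k^-$ be the representations of $\SL(2,\R)$ of lowest weight $k$ and of highest weight $-k$. We write $\chi\rtimes\mathsf D_k^\pm$ for induction from the Klingen parabolic subgroup.

\begin{corollary}
Let $\pi^1$ be an irreducible representation of $\SSp(4,\R)$, contained in the irreducible representation $\pi$ of $\GSp(4,\R)$. Call a character of $T^1$ \emph{allowed} if it has an extension to $T$ for which $\pi$ has a Bessel model.
\begin{enumerate}
\item[i)] If $S$ is indefinite, or if $\pi$ restricts irreducibly, then $\pi^1$ has a model exactly for the allowed characters.
\item[ii)] If $\pi$ restricts reducibly, then $\pi^1$ is a constituent of some $\chi\rtimes\mathsf D_k^\epsilon$. If $\epsilon S$ is positive definite, then $\pi^1$ has a model exactly for the allowed characters. If $\epsilon S$ is negative definite, it has none.
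\end{enumerate}
\end{corollary}
{\bf Proof:} Extend $\pi^1$ by $\omega$ to the subgroup $G^+=Z\cdot\SSp(4,\R)$ of index $2$. The induced representation $\Pi$ of $G$ is $\pi$ if $\pi$ restricts reducibly, and $\pi\oplus(\pi\otimes\sgn)$ otherwise. If $T$ is split, then $G=TG^+$, and i) is Frobenius reciprocity. Let $T$ be non-split. Then $T=ZT^1$, which gives the rest of i). Moreover,
\begin{equation}\label{signeq}
 \Wh_\theta(\Pi)=\Wh_\theta(\pi^1)\oplus\Wh_{\theta^{-1}}(\pi^1)
\end{equation}
as $T$-modules, because ${\rm diag}(1,1,-1,-1)$ centralizes $T$ and inverts $U$. This holds for reducible representations of $G^+$ too, so $\Wh$ is exact for $\SSp(4,\R)$.

In case ii) we have $\phi\cong\phi\otimes\sgn$. One possibility is $\phi=\phi_1\oplus\omega\phi_1^\vee$, with $\phi_1$ irreducible or of the form $\mu\oplus\mu\,\sgn$. Then $\pi^1$ occurs in the restriction of $I(\phi)$, which is of the form $\chi\rtimes(\mathsf D_k^+\oplus\mathsf D_k^-)$. Otherwise $\phi$ is $D_x\oplus D_{x'}$ or $D_x\oplus1\oplus\sgn$. Then $\pi^1$ is a discrete series or a limit of discrete series, and these also occur in such induced representations; see \cite{Mu}.

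By (\ref{signeq}) and exactness, it remains to show that $\Wh(\chi\rtimes\mathsf D_k^\epsilon)=0$ if $\epsilon S$ is negative definite. This representation is a quotient of a principal series. As in Lemma \ref{heredlemma}, a functional is therefore determined by its restriction to the open $P$-orbit in the Klingen flag variety. That orbit is a circle of $U$-orbits, permuted transitively by $T^1$. At the point fixed by the opposite Klingen parabolic subgroup, the stabilizer in $U$ is the upper unipotent subgroup of the factor $\SL(2,\R)$. On it, $\theta$ is $z\mapsto e^{2\pi idz}$ with $\epsilon d<0$. Since $\mathsf D_k^\epsilon$ has no continuous Whittaker functional for such a character, the restriction vanishes by Shapiro's lemma.\qed

\end{document}
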